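\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{cnd}{Condition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\operatorname{E}}
\newcommand{\pr}{\operatorname{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Exact minimax risks for the L\'evy density\\ of a discretely observed jump diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A L\'evy process of finite jump activity, with unknown drift, volatility and jump intensity, is observed at times $1,\ldots,n$. We determine the minimax mean square error for estimating its L\'evy density at a point. We treat densities of finite smoothness and, for every $s>0$, densities whose Fourier transform decays like $e^{-\alpha|t|^s}$. No moment or tail condition is imposed. For finite smoothness and for $s<2$ we find the exact asymptotic constant. Away from the origin it is attained by one estimator that uses no parameter of the class. For $s\geq2$ we find the exact order of the risk and show that adaptation without loss is impossible. For $s>2$ we also find the constant, apart from exceptional sample sizes.
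\end{abstract}

\section{Introduction}

L\'evy processes are the basic continuous-time models for quantities that move both by diffusion and by jumps; see \cite{sato} for their theory. In this paper $X=(X_t)_{t\geq0}$ is the sum of a linear drift, a Brownian motion and an independent compound Poisson process with L\'evy density $\rho$. Write $\phi_g(t)=\int e^{itz}g(dz)$ for the Fourier transform of a finite measure or an integrable function $g$. The L\'evy-Khintchine formula gives the characteristic function of $X_1$ as $\phi=e^{\psi}$, where
\begin{equation}\label{lk}
\psi(t)=i\gamma t-\tfrac12\sigma^2t^2-\lambda+\phi_\rho(t),\qquad \lambda=\int\rho(z)dz.
\end{equation}
The triplet $(\gamma,\sigma^2,\rho)$ is unknown. We observe the i.i.d.\ increments $Z_j=X_j-X_{j-1}$, $j\leq n$, and wish to estimate $\rho(x)$ at a fixed point $x$.

Fourier methods for such problems were developed in \cite{br06}, \cite{gug09} and \cite{nr}, and are surveyed in \cite{br15}. Logarithmic rates for general L\'evy processes with a locally H\"older L\'evy density are proved in \cite{trabs}. Adaptive estimation for pure jump processes is studied in \cite{kappus}.

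The work closest to ours is that of Gugushvili \cite{gug}. It assumes $x\neq0$, twelve moments and a known bound $\Sigma$ on $\sigma$. Its Theorems 2.3 and 2.4 give upper and lower bounds of order $(\log n)^{-\beta}$ for densities of smoothness $\beta$. For Fourier decay $e^{-\alpha|t|^s}$ with $s<2$, its Theorem 2.6 gives an upper bound of the form
\begin{equation}\label{old}
\exp\Big\{-(2\alpha+o(1))\Big(\frac{\log n}{2\Sigma^2}\Big)^{s/2}\Big\}.
\end{equation}
For $s=1$ it is suggested there that the minimax rate has $\Sigma^2$ in place of $2\Sigma^2$. The construction of an optimal estimator and the question of adaptation are left open. We know of no later improvement of \eqref{old}.

We prove that suggestion and determine the minimax risk for all $s>0$ and all $x\in\R$, without moment conditions. A benchmark is deconvolution with \emph{known} Gaussian noise. There Butucea and Tsybakov \cite{bt} found exact constants for $s<2$ and a sharp adaptive estimator for $s<1$; further upper bounds are in \cite{bc} and \cite{lacour}. The answer in our model is different. For $x\neq0$ and $s>1$ the unknown parameters $\gamma,\sigma^2,\lambda$ slow down the rate, by a factor that oscillates with $n$.

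Our estimators are built in two steps. The first step estimates $\psi$. Let $\hat\phi(t)=n^{-1}\sum_je^{itZ_j}$. One usually takes the continuous logarithm of $\hat\phi$, or differentiates $\hat\phi$. The analysis of either method uses a tail condition; see \cite{coca} for a logarithmic one. We start instead from a minimum distance estimator, as in \cite{nr}, but with another distance. Throughout, $n$ is large and
\[
\ell=\log\log n,\qquad
J(\psi')=\int_0^{\log n}\exp\big\{\tfrac n8|\hat\phi(t)-e^{\psi'(t)}|^2\big\}dt .
\]
Among the exponents \eqref{lk} with $\lambda\leq\ell$, fix a sequence that is dense for the uniform norm on $[0,\log n]$. Let $\tilde\psi$, with triplet $(\tilde\gamma,\tilde\sigma^2,\tilde\rho)$, be its first element with $J(\tilde\psi)\leq\inf J+1$. We add a one-step correction:
\begin{equation}\label{psihat}
\hat\psi=\tilde\psi+(\hat\phi e^{-\tilde\psi}-1)1_{\{|\hat\phi e^{-\tilde\psi}-1|\leq1\}}.
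\end{equation}

The second step removes the polynomial part of \eqref{lk}. A \emph{null polynomial} is a function $P(t)=c_0+ic_1t+c_2t^2$ with real $c_0,c_1,c_2$. A \emph{filter} is a bounded, compactly supported function $k:[0,\infty)\to\mathbb{C}$ such that $\Re\int kP=0$ for all null polynomials $P$. Weights of this kind go back to \cite{br06}. When $\phi_\rho$ is integrable, Fourier inversion shows that every filter satisfies
\begin{equation}\label{biasid}
\rho(x)-\frac1\pi\Re\int_0^\infty k\psi\,dt=\frac1\pi\Re\int_0^\infty(e^{-itx}-k(t))\phi_\rho(t)dt.
\end{equation}
Our estimator $\hat\rho_k$ of $\rho(x)$ is the projection of $\pi^{-1}\Re\int k\hat\psi\,dt$ onto $[0,\log n]$.

We shall mostly use a spectral cut-off at a frequency $T$, corrected in a window of width about $1/\kappa$. Put
\begin{align*}
a&=a(T)=\int_0^T\cos(tx)dt=\frac{\sin Tx}{x},\\
b&=b(T)=\int_0^T\frac{T^2-t^2}{2T}\cos(tx)dt=\frac{\sin Tx-Tx\cos Tx}{Tx^3},
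\end{align*}
with $a=T$ and $b=T^2/3$ if $x=0$. Note that $\int_0^Tt\sin(tx)dt=Txb$. For bounded real functions $p,r$ with compact support in $(-\kappa T/2,\infty)$, let
\begin{equation}\label{filter}
k(t)=e^{-itx}1_{[0,T]}(t)+\kappa\Big\{\frac tT\,p(u)+ir(u)\Big\},\qquad u=u(t)=\frac{\kappa(t^2-T^2)}{2T}.
\end{equation}
Since $du=\kappa(t/T)dt$, this is a filter if and only if
\begin{equation}\label{moments}
\int p(u)du=-a,\qquad\int up(u)du=\kappa b,\qquad\int r(u)du=xb.
\end{equation}
For $1\leq m\leq\kappa T/4$, let $k_{T,\kappa,m}$ be the filter \eqref{filter} in which $p,r$ are supported on $[-m,0]$ and minimise $\int(p^2+r^2)e^{-u}du$ subject to \eqref{moments}. Thus $p(u)e^{-u}$ is affine and $r(u)e^{-u}$ is constant on $[-m,0]$.

Section \ref{results} states and discusses the results, and Section \ref{proofs} contains the proofs.

\section{Results}\label{results}

Let $f=\rho/\lambda$ be the jump size density. All parameters of the classes below are strictly positive.

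\begin{cnd}\label{cn}
The triplet satisfies $\gamma\in\R$, $\sigma\in[0,\Sigma]$ and $\lambda\in(0,\Lambda]$.
\end{cnd}

Our lower bounds only use drifts that tend to zero. A restriction $|\gamma|\leq\Gamma$ would therefore change none of the results.

\begin{cnd}\label{cw}
The density $f$ satisfies $\int_\R|t|^\beta|\phi_f(t)|dt\leq L$.
\end{cnd}

\begin{cnd}\label{ca}
The density $f$ satisfies $\int_\R|\phi_f(t)|^2e^{2\alpha|t|^s}dt\leq L$.
\end{cnd}

Let $\cW$ be the class of triplets satisfying Conditions \ref{cn} and \ref{cw}, and $\cA$ the class satisfying Conditions \ref{cn} and \ref{ca}. These are the classes of \cite{gug} with the conditions on the drift, the moments and the pointwise behaviour of $\phi_f$ and its derivatives removed. Our upper bounds hence apply to the classes of \cite{gug}. We always take the continuous version of $\rho$, which is uniformly bounded over each class. For a class $\mathcal T$ put
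\[
R_n(\mathcal T)=\inf_{\check\rho}\sup_{\mathcal T}\ex[(\check\rho-\rho(x))^2],
\]
the infimum being over all estimators based on $Z_1,\ldots,Z_n$. The symbol $\sim$ means that a ratio tends to one. Constants $c,C$ and those implied by $\lesssim$ and $\asymp$ may depend on $x$ and on the class, but not on $n$ or on the triplet.

Our first result says that $\hat\psi$ behaves like a linearised logarithm of $\hat\phi$. It needs neither smoothness nor a tail condition.

\begin{thm}\label{thm-lin}
Put $\xi=\hat\phi/\phi-1$ and $\varepsilon(T)=n^{-1/2}e^{\sigma^2T^2/2}$. Under Condition \ref{cn} and for $n\geq n_0(\Lambda,\Sigma)$, there is an event $\Omega_n$ with $\pr(\Omega_n^c)\leq5n^{-4}\log n$ on which the following holds. We have $|\tilde\sigma^2-\sigma^2|\leq C\ell/\log n$, and for every $T\in[1,\log n]$ with $\varepsilon(T)\leq(\log n)^{-5}$,
\[
\int_0^T|\hat\psi-\psi-\xi|dt\leq(\log n)^8\varepsilon(T)^2,\qquad
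\int_0^T|\hat\psi-\psi|dt\leq(\log n)^4\varepsilon(T).
\]
\end{thm}

The difficulty is that $e^{\tilde\psi}\approx e^\psi$ determines the phase only modulo $2\pi$. We resolve it by adapting an argument of Green and Konyagin \cite{gk} from additive combinatorics.

We turn to the minimax risks. Let $M_x=1$ for $x\neq0$, and let
\[
M_0=\max\Big\{\int_0^1P(t)dt:\ P(t)=c_0+c_2t^2,\ \int_0^1|P(t)|t^\beta dt=1\Big\}.
\]
Taking $P$ constant shows that $M_0\geq\beta+1$.

\begin{thm}\label{thm-w}
For every $\beta>0$ and $x\in\R$,
\[
R_n(\cW)\sim\Big(\frac{M_x\Lambda L}{2\pi}\Big)^2\Big(\frac{\Sigma^2}{\log n}\Big)^{\beta}.
\]
\end{thm}

For the class $\cA$, let $T_n$ be the positive solution of
\begin{equation}\label{Tn}
\Sigma^2T_n^2+2\alpha T_n^s=\log n+\tfrac12\log\log n.
\end{equation}
With $\kappa_T=2\alpha sT^{s-1}$, $a=a(T)$ and $b=b(T)$, define
\[
Q(T)=\frac1{\kappa_T}+\kappa_T\big\{a^2+(a-\kappa_Tb)^2+x^2b^2\big\}.
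\]

\begin{thm}\label{thm-a}
For $0<s<2$ and every $x\in\R$,
\[
R_n(\cA)\sim\frac{\Lambda^2L}{2\pi^2}\,Q(T_n)\,e^{-2\alpha T_n^s}.
\]
\end{thm}

Since $T_n^2\sim\Sigma^{-2}\log n$, this risk equals the bound \eqref{old} raised to the power $2^{s/2}+o(1)$. Keeping only the first term of $Q$ gives the risk for known Gaussian noise found in \cite{bt}, up to the normalisation of $L$ and the factor $\Lambda^2$. The second term comes from the three unknown parameters. For $x\neq0$ there are three regimes:
\begin{itemize}
\item if $s<1$, then $Q(T)\sim1/\kappa_T$, and the unknown parameters cost nothing;
\item if $s=1$, then $Q$ is asymptotically a non-constant periodic function;
\item if $1<s<2$, then $Q(T)\asymp T^{s-1}\{1+T^{2s-2}\cos^2(Tx)\}$.
\end{itemize}
At $x=0$ we have $Q(T)\sim\kappa_T^3T^4/9$ for all $s<2$.

For $s=1$ we confirm the rate suggested in \cite{gug}, also in the smaller class considered there.

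\begin{cor}\label{cor}
Let $s=1$ and $x\neq0$. Then $R_n(\cA)\asymp\exp(-2\alpha\Sigma^{-1}\sqrt{\log n})$. The same holds for the subclass on which
\[
|\gamma|\leq\Gamma,\quad|\phi_f(t)|\leq L'e^{-\alpha|t|},\quad|\phi_f'(t)|\leq L''e^{-\alpha|t|},\quad\int z^{12}f(z)dz\leq K
\]
and $\phi_f''$ is integrable, provided $L,L',L'',K$ exceed a constant depending on $\alpha$.
\end{cor}

When $s\geq2$, the variance is no longer negligible.

\begin{thm}\label{thm-v}
Let $s\geq2$ and $x\in\R$. With $T=T_n$, $a=a(T_n)$ and $b=b(T_n)$,
\begin{equation}\label{order}
R_n(\cA)\asymp(a^2+T^2b^2)\frac{e^{\Sigma^2T^2}}n.
\end{equation}
If $s>2$, then along every sequence of sample sizes on which $a=o(T|b|)$,
\begin{equation}\label{const}
R_n(\cA)\sim\frac2{\pi^2}\,e^\Lambda(e^\Lambda-1)\,\Sigma^4T^2b^2\,\frac{e^{\Sigma^2T^2}}n.
\end{equation}
\end{thm}

For $x\neq0$ the prefactor in \eqref{order} has order $1+T^2\cos^2(Tx)$, and the condition for \eqref{const} reads $T|\cos(Tx)|\to\infty$. For $x=0$ that condition always holds. Up to logarithmic factors, the rate for $s=2$ is $n^{-2\alpha/(2\alpha+\Sigma^2)}$.

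For adaptation we use a version of Lepski's method \cite{lepski}.

\begin{cnd}\label{cad}
Put $m=\sqrt\ell$, $\bar\sigma^2=\max(\tilde\sigma^2,1/\ell)+\ell^2/\log n$ and $\tau_j=e^{-j\ell^2/2}$. For integers $4\leq j\leq j_{\max}=\lfloor\log n/(2\ell^2)\rfloor$ put
\[
U_j=\frac{\sqrt{\log n-j\ell^2}}{\bar\sigma},\qquad\varkappa_j=\frac{2j\ell\log(j\ell^2)}{U_j},
\]
and let $\hat\rho_j$ be the estimator with filter $k_{U_j,\varkappa_j,m}$. Let $\hat\jmath$ be the largest $j$ such that $|\hat\rho_j-\hat\rho_i|\leq\tau_{i-3}$ for all $4\leq i\leq j$. Set $\hat\rho=\hat\rho_{\hat\jmath}$.
\end{cnd}

This estimator depends on none of $\beta,\alpha,s,L,\Lambda,\Sigma$.

\begin{thm}\label{thm-ad}
(i) Let $\mathcal T$ be any class $\cA$ with $s<2$ or, if $x\neq0$, any class $\cW$. The estimator of Condition \ref{cad} satisfies
\[
\sup_{\mathcal T}\ex[(\hat\rho-\rho(x))^2]\sim R_n(\mathcal T).
\]
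(ii) Let $s\geq2$, and let $\cA'$ be obtained from $\cA$ by increasing $\alpha$ or $s$. If an estimator $\check\rho$ has maximal risk $O(R_n(\cA'))$ over $\cA'$, then
\[
\sup_{\cA}\ex[(\check\rho-\rho(x))^2]/R_n(\cA)\to\infty.
\]
\end{thm}

Thus $s=2$ is the exact threshold for adaptation without loss.

We close with the limitations of these results. We do not obtain the exact constant for $s=2$, nor for $s>2$ along sample sizes with $\cos(T_nx)=O(1/T_n)$. In both cases we only have \eqref{order}. We do not claim adaptation over $\cW$ at $x=0$. Finally, $\tilde\psi$ is defined by a non-convex minimisation, and we make no claim about computing it efficiently.

\section{Proofs}\label{proofs}

Write $|E|$ for Lebesgue measure and $\langle y\rangle$ for the distance from $y$ to $2\pi\mathbb Z$. The following lemma is a variant of the approximate intermediate value theorem of \cite{gk}. The iteration in its proof is theirs, with exponential weights in place of Bohr sets.

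\begin{lem}\label{unwrap}
There is an absolute constant $C_0$ with the following property. Let $M\geq C_0$, $d\geq M^5$, $1\leq T\leq M$ and $\gamma\in\R$. Let $\mu$ be a real signed measure with $|\mu|(\R)\leq M$, and put $F(t)=\gamma t+\Im\phi_\mu(t)$. If $E=\{t\in[0,T]:\langle F(t)\rangle>1\}$ satisfies $|E|\leq\exp(-C_0M^2d\log d)$, then
\[
|\{t\in[0,T]:|F(t)|>1\}|\leq C_0M^3/d.
\]
\end{lem}

\begin{proof}
For a set $V\subset\R$ of at most $2d$ points, put
\[
N(t)=\max\big\{|t|,\ \max_{z\in V}|e^{izt}-1|\big\}.
\]
This function is even and subadditive. For $K\geq8$, let $U$ be a random variable with density $e^{-KN(t)}/Z$ and characteristic function $\phi_U$.

Cut $[0,1]$ and the unit circle into pieces of length at most $1/K$, and classify $t\in[0,1]$ by the pieces containing $t$ and $e^{izt}$, $z\in V$. Some class has measure at least $(8K)^{-2d-1}$, and $N\leq1/K$ on differences of its elements. Hence $Z\geq K^{-5d}$. Jensen's inequality gives $\exp(K\ex N(U)/2)\leq Z^{-1}\int e^{-K|t|/2}dt\leq K^{5d}$. Also, by subadditivity, a shift by $t$ changes the density of $U$ by at most $2KN(t)$ in $L^1$. Therefore
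\begin{equation}\label{bohr}
\ex N(U)\leq\frac{10d\log K}K,\qquad|\phi_U(z)|\,|e^{izt}-1|\leq2KN(t)\quad(z,t\in\R).
\end{equation}

We construct finite sets $V_j$ and increasing Borel sets $S_j$ such that, with $K_j=d^{3(j+1)}$ and the corresponding $N_j,U_j,Z_j$,
\begin{equation}\label{inv}
|e^{izt}-1|\leq K_jd^{-2}N_j(t)\qquad(z\in S_j\cup\{\gamma\},\ t\in\R).
\end{equation}
Let $S_0$ be the union of the intervals $[l,l+1)$, $l\in\mathbb Z$, of $|\mu|$-mass greater than $M/d$. There are at most $d$ of them. Let $V_0$ consist of their left endpoints and $\gamma$. Then \eqref{inv} holds for $j=0$.

Put $c=10^{-4}$. We stop at stage $j$ if
\begin{equation}\label{stop}
\int_{S_j^c}\int_{S_j^c}|\phi_{U_j}(z-z')|\,|\mu|(dz)|\mu|(dz')\leq c.
\end{equation}
Otherwise the inner integral exceeds $c/M$ for some $z'$. The set
\[
S'=\{z\notin S_j:|\phi_{U_j}(z-z')|\geq c/(2M^2)\}
\]
then has $|\mu|$-mass at least $c/(2M)$. Put $S_{j+1}=S_j\cup S'$ and $V_{j+1}=V_j\cup\{z'\}$. For $z\in S'$, \eqref{bohr} yields
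\[
|e^{izt}-1|\leq|e^{iz't}-1|+4c^{-1}M^2K_jN_j(t)\leq dK_jN_{j+1}(t),
\]
so \eqref{inv} persists. The process stops at some $j\leq2M^2/c$, and every $V_j$ has at most $2d$ points.

At the final stage we drop the index $j$. Let $\mu_1,\mu_2$ be the restrictions of $\mu$ to $S$ and $S^c$, and put $g(t)=\gamma t+\Im\phi_{\mu_1}(t)$. By \eqref{bohr} and \eqref{inv}, $\ex|U|$ and $\ex|e^{izU}-1|$, $z\in S\cup\{\gamma\}$, are at most $10d^{-1}\log K\leq(100M)^{-1}$. By \eqref{stop}, $\ex|\phi_{\mu_2}(t+U)|^2\leq c$ for every $t$. Consequently
\begin{equation}\label{close}
\ex\langle F(t+U)-g(t)\rangle\leq0.03\qquad(t\in\R).
\end{equation}

Suppose that $|g(t_0)|=\pi$ for some $t_0\in[0,T]$. By \eqref{close}, $\pr(\langle F(t_0+U)\rangle\leq1)\leq0.015$. Since $U$ is symmetric and $T\geq1$, we have $\pr(t_0+U\in[0,T])\geq0.49$. Hence $0.4\leq\pr(t_0+U\in E)\leq|E|K^{5d}$. As $\log K=O(M^2\log d)$, this contradicts the assumption on $|E|$ if $C_0$ is large. The function $g$ is continuous and $g(0)=0$, so $|g|<\pi$ on $[0,T]$.

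If $t\in[0,T]\setminus E$ and $|\phi_{\mu_2}(t)|\leq1$, it follows that $|F(t)|<\pi+1<2\pi-1$, and hence that $|F(t)|\leq1$. Finally, each $[l,l+1)$ has $|\mu_2|$-mass at most $M/d$, so
\begin{align*}
\int_0^T|\phi_{\mu_2}|^2dt&\leq2\int_\R\Big(\frac{\sin(t/2T)}{t/2T}\Big)^2|\phi_{\mu_2}|^2dt\\
&=4\pi T\iint(1-T|z-z'|)_+\,\mu_2(dz)\mu_2(dz')\leq\frac{12\pi M^3}d.
\end{align*}
Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lin}]
Put $M=\log n$. Hoeffding's inequality gives $\pr(|\hat\phi(t)-\phi(t)|>y)\leq4e^{-ny^2/4}$, whence $\ex J(\psi)\leq5M$. Take $\Omega_n=\{J(\psi)\leq n^4\}$. The rest of the proof is deterministic and takes place on $\Omega_n$.

Since $\Lambda\leq\ell$, we have $J(\tilde\psi)\leq n^4+1$. Therefore the set
\[
E(y)=\big\{t\in[0,T]:\max(|\hat\phi-\phi|,|\hat\phi-e^{\tilde\psi}|)>y\big\}
\]
has measure at most $3n^4e^{-ny^2/8}$. Write $\varepsilon=\varepsilon(T)$ and $\Delta=\tilde\psi-\psi$. On $[0,T]$ we have $|\phi|\geq\tau:=e^{-2\Lambda}n^{-1/2}\varepsilon^{-1}$.

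Outside $E(\tau/4)$ we have $|e^\Delta-1|\leq1/2$, and so $\langle\Im\Delta\rangle\leq1$. Moreover $|E(\tau/4)|\leq3n^4\exp(-c\varepsilon^{-2})$. Apply Lemma \ref{unwrap} to $F=\Im\Delta$, with $\mu=\tilde\rho-\rho$ and $d=\varepsilon^{-2}M^{-4}$. Its hypotheses hold because $\varepsilon^{-2}\geq M^{10}$ and $M^2d\log d\leq\varepsilon^{-2}/M$. We conclude that $|\Im\Delta|\leq1$ outside a set of measure $C_0M^7\varepsilon^2$.

Let $G$ be the set of $t\in[0,T]\setminus E(M/\sqrt n)$ with $|\Im\Delta(t)|\leq1$, and let $G^c=[0,T]\setminus G$. Since $|E(M/\sqrt n)|\leq n^{-2}$, we have $|G^c|\leq CM^7\varepsilon^2<1/2$. On $G$ the function $\Delta$ is the principal logarithm of $e^\Delta$, so $|\Delta|+|\xi|\leq CM\varepsilon$. The truncation in \eqref{psihat} is inactive there, and
\[
\hat\psi-\psi-\xi=\Delta+(1+\xi)(e^{-\Delta}-1)=O(M^2\varepsilon^2)\quad\text{on }G.
\]

The set $G$ contains a point of $[T/2,T]$. Also, $\Delta$ differs from $i(\tilde\gamma-\gamma)t-(\tilde\sigma^2-\sigma^2)t^2/2$ by at most $4\ell$. Taking real and imaginary parts at that point gives
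\begin{equation}\label{par}
|\tilde\gamma-\gamma|T+|\tilde\sigma^2-\sigma^2|T^2\leq C\ell.
\end{equation}
Thus $|\hat\psi-\psi|\leq C\ell$ on $[0,T]$. In addition, $\int_{G^c}|\xi|\leq|G^c|+2\tau^{-1}n^{-2}$. These estimates give the first integral bound. The second follows because $\int_G|\xi|\leq CM^2\varepsilon$. The bound on $\tilde\sigma^2$ is \eqref{par} with $T^2=\log n/(2\Sigma^2)$.
\end{proof}

We now fix notation for the remaining proofs. For the class $\cW$, put $T_n=\Sigma^{-1}\sqrt{\log n}$ and
\begin{gather*}
\|g\|=\frac2L\int_0^\infty t^\beta|g|dt,\qquad\omega(T)=\frac{M_x\Lambda L}{2\pi}T^{-\beta},\\
B(k)=\frac{\Lambda L}{2\pi}\sup_{t>0}\frac{|e^{-itx}-k(t)|}{t^\beta}.
\end{gather*}
For the class $\cA$, keep \eqref{Tn} and put
\begin{gather*}
\|g\|^2=\frac2L\int_0^\infty|g|^2e^{2\alpha t^s}dt,\qquad\omega(T)^2=\frac{\Lambda^2L}{2\pi^2}Q(T)e^{-2\alpha T^s},\\
B(k)^2=\frac{\Lambda^2L}{2\pi^2}\int_0^\infty|e^{-itx}-k(t)|^2e^{-2\alpha t^s}dt.
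\end{gather*}
In both cases the smoothness condition reads $\|\phi_\rho\|\leq\lambda$, and Theorems \ref{thm-w} and \ref{thm-a} assert that $R_n\sim\omega(T_n)^2$. By H\"older's inequality,
\begin{equation}\label{holder}
\frac1\pi\Big|\int_0^\infty(e^{-itx}-k)g\,dt\Big|\leq B(k)\quad\text{if }\|g\|\leq\Lambda.
\end{equation}
Let $k$ be a possibly random filter supported on $[0,T]$, with $T$ as in Theorem \ref{thm-lin}. By \eqref{biasid} and \eqref{holder},
\begin{equation}\label{err}
|\hat\rho_k-\rho(x)|\leq B(k)+(\log n)^4\varepsilon(T)\sup|k|\quad\text{on }\Omega_n.
\end{equation}
The event $\Omega_n^c$ contributes $O(n^{-3})$ to every risk, and we ignore it from now on.

For $\cW$, and for $\cA$ with $s<2$, we have
\begin{equation}\label{stab}
\omega(T')\sim\omega(T)\quad\text{if }T\to\infty\text{ and }T'-T=O\big((\log T)^3/T\big).
\end{equation}
Indeed, for $\cA$ we have $T'^s-T^s\to0$ and $\kappa_{T'}\sim\kappa_T$, which settles the case $x=0$. For $x\neq0$, the functions $a,b$ have bounded derivatives, $(1+\kappa_T)|T'-T|\to0$ and $a^2+x^2b^2\to x^{-2}$. Together with $\kappa_T|b|\leq|a|+|a-\kappa_Tb|$, this shows that the vector $(a,a-\kappa_Tb,xb)$ changes by $o(1)$ times its length.

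\begin{lem}\label{bias}
Let $k=k_{T,\kappa,m}$, where $T,m\to\infty$ and $4m/T\leq\kappa\leq T^2$. Then $\sup|k|\leq T^C$, and the following hold.
\begin{enumerate}
\item[(i)] For $\cW$: if $x\neq0$ and $\kappa\to0$, then eventually $B(k)\leq\omega(T)$.
\item[(ii)] For $\cA$ with $s<2$: $B(k)\leq T^C\exp\{-\alpha T^s(1-2m/(\kappa T))\}$.
\item[(iii)] For $\cA$ with $s<2$: if $m^2=o(T^s)$ and $\kappa=\kappa_T(1+o(1/m))$, then $B(k)\sim\omega(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
The Gram matrix of $1$ and $1+u$ in $L^2([-m,0],e^udu)$ tends to the identity. By \eqref{moments}, $\int p=-a$ and $\int(1+u)p=\kappa b-a$. Hence
\begin{equation}\label{gram}
\int(p^2+r^2)e^{-u}du\sim a^2+(a-\kappa b)^2+x^2b^2,\qquad|p|+|r|\lesssim|a|+(1+\kappa)|b|.
\end{equation}
This bounds $\sup|k|$. On $[0,T]$, the difference $e^{-itx}-k(t)$ vanishes outside the window $1-2m/(\kappa T)\leq t^2/T^2\leq1$.

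In case (i) this difference is $O(\kappa)$ on the window, where $t\geq T/\sqrt2$. So $|e^{-itx}-k(t)|\leq(t/T)^\beta$ for all $t$. Part (ii) follows from $t^s\geq T^s(1-2m/(\kappa T))$ on the window and from $\int_T^\infty e^{-2\alpha t^s}dt\sim e^{-2\alpha T^s}/\kappa_T$. In case (iii), uniformly on the window, $t/T\to1$ and
\[
2\alpha(t^s-T^s)=(\kappa_T/\kappa)u+O(m^2T^{-s})=u+o(1).
\]
The window thus contributes $(1+o(1))\kappa e^{-2\alpha T^s}\int(p^2+r^2)e^{-u}du$ to the integral defining $B(k)^2$. Now use \eqref{gram} and add the integral over $[T,\infty)$.
\end{proof}

The next lemma supplies the least favourable perturbations. As in \cite{donoho}, they solve an optimal recovery problem. A \emph{perturbation} is a smooth, compactly supported function $h$ with $h(-t)=\overline{h(t)}$, so that it suffices to define it for $t\geq0$. Its inverse Fourier transform $H(z)=\pi^{-1}\Re\int_0^\infty e^{-itz}h(t)dt$ is real. Fix a smooth function $\Theta:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

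\begin{lem}\label{dual}
Consider $\cW$, or $\cA$ with $s<2$, and fix $\delta>0$. For all large $T$ there are a perturbation $h$ supported on $[-2T,2T]$ and a null polynomial $P=c_0+ic_1t+c_2t^2$ such that
\[
h=P\text{ on }[-T,T],\qquad\|h\|=\Lambda,\qquad H(x)\geq(1-\delta)\omega(T).
\]
The functions $h,h',h''$ and the coefficients of $P$ are bounded by $T^C\omega(T)$, and $\int(|h|+|h''|)+|c_1|+T^2|c_2|\to0$. Moreover,
\begin{equation}\label{mono}
\sup_{T\geq T'}\omega(T)\leq(1+o(1))\omega(T')\quad\text{as }T'\to\infty.
\end{equation}
\end{lem}

\begin{proof}
We construct a function $h_*$, equal to a null polynomial $P_*$ on $[-T,T]$, and take $h=\Lambda h_*/\|h_*\|$. Let $\eta>0$ be small and fixed.

For $\cW$ and $x\neq0$, take $h_*(t)=e^{itx}g(t-T)$, where $g$ is a smooth probability density supported in $(0,1)$, and $P_*=0$. Then $\|h_*\|\sim2T^\beta/L$ and $\int_0^\infty e^{-itx}h_*=1$.

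For $\cW$ and $x=0$, let $P_0$ attain the maximum defining $M_0$, and take $h_*(t)=P_0(t/T)\Theta((t/T-1)/\eta)$. Then $\|h_*\|=2L^{-1}T^{\beta+1}(1+O(\eta))$ and $\int_0^\infty h_*=T(M_0+O(\eta))$. In both cases the assertions follow at once.

For $\cA$, let $\kappa=\kappa_T$, $y=\kappa(t-T)$ and $Q_1=Q(T)-1/\kappa$, and let $u$ be as in \eqref{filter}. Take
\[
P_*(t)=\kappa\{a+(a-\kappa b)(1+u)+ixbt/T\},\qquad h_*(t)=P_*(t)\Theta(y/\eta)+e^{itx}g(y).
\]
Here $g\geq0$ is a smooth approximation of $e^{-y}$, with compact support in $(\eta,\infty)$, such that $\int g$ and $\int g^2e^ydy$ are within $2\eta$ of $1$. The definitions of $a$ and $b$ give $\Re\int_0^Te^{-itx}P_*dt=Q_1$.

Put $w(t)=e^{2\alpha(t^s-T^s)}$. Locally uniformly in $y$, we have $w\to e^y$, $u\to y$ and $t/T\to1$. For $0\leq t\leq T$ we have $|u|\leq|y|$. We also have $w\leq e^{y/2}$ there, because $(1-z^s)/s\geq(1-z)/2$ on $[0,1]$. Dominated convergence gives $\int_0^T|P_*|^2w\,dt\sim Q_1$. On $0\leq y\leq\eta$ we have $|P_*|^2\leq C\kappa Q_1$. Adding the contributions of the three ranges $y\leq0$, $0\leq y\leq\eta$ and $y\geq\eta$, we obtain for large $T$
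\[
\int_0^\infty|h_*|^2w\,dt=(1+O(\eta))Q(T),\qquad\Re\int_0^\infty e^{-itx}h_*dt=(1+O(\eta))Q(T).
\]
Hence $H(x)=(1+O(\eta))\omega(T)$. The size bounds hold because $h_*$, $h_*'$, $h_*''$ and the coefficients of $P_*$ are at most polynomial in $T$, while $\omega(T)$ decays faster than any power.

Only for $\cA$ does \eqref{mono} need a proof. Let $T\geq T'$ and $k=k_{T',\kappa_{T'},\log T'}$. Since $h=P$ on the support of $k$, we have $\Re\int kh=0$. Then \eqref{holder} and Lemma \ref{bias}(iii) give $(1-\delta)\omega(T)\leq H(x)\leq B(k)\sim\omega(T')$. As $\delta$ is arbitrary, \eqref{mono} follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-ad}(i)]
We show that $|\hat\rho-\rho(x)|\leq(1+o(1))\omega(T_n)$ on $\Omega_n$, uniformly over the class. On $\Omega_n$ we have $\sigma^2\leq\bar\sigma^2\leq\Sigma^2+2\ell^2/\log n$. Hence $\varepsilon(U_j)\leq\tau_j$ and $\sqrt{\log n}\lesssim U_j\leq\sqrt{\ell\log n}$. Writing $B_j=B(k_{U_j,\varkappa_j,m})$, we get from \eqref{err}
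\begin{equation}\label{errj}
|\hat\rho_j-\rho(x)|\leq B_j+(\log n)^C\tau_j\qquad(4\leq j\leq j_{\max}).
\end{equation}

Consider $\cW$ with $x\neq0$. We have $\varkappa_4\to0$ and $U_4\geq(1-o(1))T_n$, so $B_4\leq(1+o(1))\omega(T_n)$ by Lemma \ref{bias}(i). Also $|\hat\rho-\hat\rho_4|\leq\tau_1$, and $\tau_1$ is smaller than any power of $1/\log n$. This proves the claim for $\cW$.

Consider $\cA$ with $s<2$. Let $j^*$ be the largest $j$ with $(j-2)\ell^2\leq2\alpha U_j^s$. The bounds on $U_j$ show that $4\leq j^*\leq j_{\max}-3$. Since $U_j-U_{j+1}\leq\ell^3/U_j$, we have $U_j^s-U_{j+1}^s\to0$, and so
\begin{equation}\label{jstar}
(j^*-2)\ell^2\leq2\alpha U_{j^*}^s\leq(j^*-1)\ell^2+o(1).
\end{equation}
Thus $\omega_*:=\omega(U_{j^*})\geq\tau_{j^*-1}/\log n$. In particular, $(\log n)^C\tau_{j^*}=o(\omega_*)$ for every $C$.

For $4\leq i\leq j^*$ we have $2\alpha U_i^s\geq(i-2)\ell^2$ and $mi\ell^2/(\varkappa_iU_i)\leq\ell^{3/2}$. Lemma \ref{bias}(ii) gives $B_i\leq(\log n)^Ce^{\ell^{3/2}}\tau_{i-2}$. By \eqref{errj}, $|\hat\rho_i-\rho(x)|\leq\tau_{i-3}/2$ for these $i$. It follows that $\hat\jmath\geq j^*$.

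For $j^*\leq j\leq j^*+3$, \eqref{jstar} gives $j\ell^2=2\alpha U_j^s+O(\ell^2)$. Since $\log U_j=\ell/2+O(\log\ell)$, we obtain $\varkappa_j=\kappa_{U_j}(1+O(\ell^{-1}\log\ell))$. By Lemma \ref{bias}(iii), \eqref{stab} and \eqref{errj}, the error of each of these four estimators is at most $(1+o(1))\omega_*$. If $\hat\jmath>j^*+3$, then $|\hat\rho-\hat\rho_{j^*+3}|\leq\tau_{j^*}=o(\omega_*)$. In every case, $|\hat\rho-\rho(x)|\leq(1+o(1))\omega_*$.

Finally, \eqref{jstar} implies $\bar\sigma^2U_{j^*}^2+2\alpha U_{j^*}^s\geq\log n-2\ell^2$. Comparison with \eqref{Tn} gives $U_{j^*}\geq T_n-C\ell^2/T_n$. By \eqref{stab} and \eqref{mono}, $\omega_*\leq(1+o(1))\omega(T_n)$.
\end{proof}

The lower bounds over $\cW$ and $\cA$ all use one family of triplets. For $A\geq1$ put
\[
\lambda_0=\Lambda-\log\{1+(e^\Lambda-1)e^{-A}\},\qquad\zeta_A=(1-e^{-\Lambda})\{1-(1+A)e^{-A}\}.
\]

\begin{lem}\label{family}
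Fix $A\geq1$. For each $v\geq1$ there is a L\'evy density $\rho_0$ of mass $\lambda_0$, with $\phi_{\rho_0}$ supported on $[-A/v,A/v]$, for which the following holds. Let $v$, a perturbation $h$ and a null polynomial $P$ with $c_0=h(0)$ depend on $n$, and suppose that
\[
v\int(|h|+|h''|)+|c_1|+|c_2|\to0,\qquad\limsup(\|\phi_{\rho_0}\|+\|h\|)<\lambda_0.
\]
Then for large $n$ the triplets
\[
(-\vartheta c_1,\ \Sigma^2-2|c_2|+2\vartheta c_2,\ \rho_0+\vartheta H),\qquad|\vartheta|\leq1,
\]
belong to the class, and their exponents are $\psi_\vartheta=\psi_0+\vartheta(h-P)$. Put $D_\vartheta=e^{\psi_\vartheta}(h-P)$ and
\[
I=\frac{n\,e^{(1+\Sigma)/v}}{\zeta_Av}\sup_{|\vartheta|\leq1}\int_0^\infty\big(v^2|D_\vartheta|^2+|D_\vartheta'|^2\big)dt.
\]
\begin{enumerate}
\item[(i)] We have $R_n\geq(1-o(1))H(x)^2/(I+\pi^2)$.
\item[(ii)] If $I\to0$, then $R_n\geq(1-o(1))H(x)^2$.
\item[(iii)] If $I=O(1)$, every estimator with risk $o(H(x)^2)$ at $\vartheta=0$ has risk at least $(1-o(1))H(x)^2$ at $\vartheta=1$.
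\end{enumerate}
\end{lem}

Note that $\|\phi_{\rho_0}\|\to0$ as $v\to\infty$, in the norm of any of our classes.

\begin{proof}
Let
\[
\varphi(t)=\log\frac{1+(e^\Lambda-1)e^{-\min(|t|,A)}}{1+(e^\Lambda-1)e^{-A}}.
\]
On $[0,\infty)$ this function is convex and vanishes beyond $A$. As in P\'olya's criterion \cite{feller}, $\varphi(t)=\int_{(0,A]}(y-|t|)_+\varphi''(dy)$. Thus $\varphi$ is the Fourier transform of
\[
z\mapsto\frac1{\pi z^2}\int_{(0,A]}(1-\cos yz)\varphi''(dy).
\]
This function has order $(1+z^2)^{-1}$, since $\varphi''$ is a finite measure with a density bounded below on $(0,1)$. Define $\rho_0$ by $\phi_{\rho_0}(t)=\varphi(vt)$. Its mass is $\varphi(0)=\lambda_0$, and $\rho_0\asymp\Pi_v$ uniformly in $v$, where $\Pi_v(z)=v/(\pi(v^2+z^2))$ is the Cauchy density.

The function $e^{-\lambda_0}\sum_{j\geq1}\rho_0^{*j}/j!$ has Fourier transform $(1-e^{-\Lambda})(e^{-v|t|}-e^{-A})_+$. Inverting this, with $y=z/v$, we find
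\begin{equation}\label{cauchy}
e^{-\lambda_0}\sum_{j\geq1}\frac{\rho_0^{*j}(z)}{j!}=(1-e^{-\Lambda})\Big\{1-e^{-A}\Big(\cos Ay+\frac{\sin Ay}y\Big)\Big\}\Pi_v(z)\geq\zeta_A\Pi_v(z).
\end{equation}

Since $|H(z)|\leq(1+z^2)^{-1}\int(|h|+|h''|)$, we have $|H|\leq\eta_n\rho_0$ with $\eta_n\to0$. So $\rho_0+\vartheta H$ is nonnegative and its mass tends to $\lambda_0<\Lambda$. Membership of the class and the formula for $\psi_\vartheta$ follow.

We have $\rho_0^{*j}\leq C^j\Pi_{jv}\leq jC^j\Pi_v$. Replacing $\rho_0$ by $(1-\eta_n)\rho_0$ therefore changes the sum in \eqref{cauchy} by $O(\eta_n)\Pi_v$. Next convolve with the Gaussian component, using $\Pi_v(z-y)\geq e^{-|y|/v}\Pi_v(z)$ and Jensen's inequality. We see that the density $q_\vartheta$ of $Z_1$ satisfies
\[
q_\vartheta\geq\underline q:=(1-o(1))\zeta_Ae^{-(1+\Sigma)/v}\Pi_v\qquad(|\vartheta|\leq1).
\]
By Fourier inversion, $q_\vartheta(z)$ is continuously differentiable in $\vartheta$, and $\partial_\vartheta q_\vartheta$ has Fourier transform $D_\vartheta$. Parseval's identity gives
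\[
n\int(\partial_\vartheta q_\vartheta)^2/\underline q\leq I':=(1+o(1))I.
\]
Hence the Fisher information of the sample is at most $I'$. Also, the $\chi^2$-divergence between any two of the laws $\pr_\vartheta$ of the sample is at most $e^{4I'}-1$.

The van Trees inequality \cite{gl} bounds the Bayes risk for $\vartheta$ from below by the reciprocal of the sum of the average Fisher information and the information of the prior. The prior density $\cos^2(\pi\vartheta/2)$ on $[-1,1]$ has information $\pi^2$, which gives (i). For (ii), the average of the risks at $\vartheta=\pm1$ is at least $H(x)^2\int\min(d\pr_1,d\pr_{-1})$, and the integral tends to one. For (iii) we argue as in \cite{bl}. Fix $\delta>0$ and let $E=\{|\check\rho-\rho_0(x)|>\delta|H(x)|\}$. Then $\pr_0(E)\to0$, so $\pr_1(E)^2\leq e^{4I'}\pr_0(E)\to0$ by the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-w}, \ref{thm-a} and \ref{thm-ad}(i)]
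The upper bounds have been proved, except for $\cW$ at $x=0$. In that case the Hahn-Banach theorem in $L^1([0,1],t^\beta dt)$ provides a real function $g$ with $|g(t)|\leq M_0t^\beta$ and $\int_0^1gP=\int_0^1P$ for all $P=c_0+c_2t^2$. Then $k(t)=(1-g(t/T))1_{[0,T]}(t)$ is a filter with $B(k)\leq\omega(T)$. Apply \eqref{err} with $\Sigma^2T^2=\log n-\ell^2$.

For the lower bounds, fix $\delta>0$. Choose $A$ with $\lambda_0>(1-\delta)\Lambda$, and then a fixed $v$ with $\|\phi_{\rho_0}\|<\lambda_0-(1-\delta)\Lambda$. Let $T=T_n+\ell^2/T_n$. Apply Lemma \ref{family} to $1-\delta$ times the pair $h,P$ of Lemma \ref{dual}.

The function $D_\vartheta$ vanishes on $[0,T]$, and for $t\geq T$,
\[
|D_\vartheta(t)|+|D_\vartheta'(t)|\leq t^C\omega(T)e^{-(\Sigma^2-4|c_2|)t^2/2}.
\]
We have $T^2c_2\to0$ and $\omega(T)\sim\omega(T_n)$. The definition of $T_n$ gives $n\,\omega(T_n)^2e^{-\Sigma^2T_n^2}\leq(\log n)^C$. Hence
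\[
I\leq nT^C\omega(T)^2e^{-\Sigma^2T^2}\leq(\log n)^Ce^{-2\Sigma^2\ell^2}\to0.
\]
Lemma \ref{family}(ii) yields $\liminf R_n/\omega(T_n)^2\geq(1-\delta)^4$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $s=1$ and $x\neq0$ we have $Q\asymp1$ and $T_n=\Sigma^{-1}\sqrt{\log n}+O(1)$. So only the lower bound over the subclass needs a proof. Let $f_0$ be the probability density proportional to
\[
\Big(\frac{\sin z}z\Big)^{14}+\Big(\frac{\sin(z-1)}{z-1}\Big)^{14}.
\]
Then $f_0\asymp(1+z^2)^{-7}$, and $\phi_{f_0}$ has compact support. Let $T=T_n+\ell^2/T_n$ and $h(t)=(1+|x|)^{-1}e^{-\alpha T+itx}g(t-T)$ for $t\geq0$, where $g$ is a smooth probability density supported in $(0,1)$.

We have $\int H=0$, $|H(z)|\lesssim e^{-\alpha T}(1+z^2)^{-7}$ and $H(x)\asymp e^{-\alpha T_n}$. The triplets $(0,\Sigma^2,\Lambda(f_0\pm H))$ therefore lie in the subclass if its constants are large enough. Keeping only the term with one jump shows that the densities of $Z_1$ satisfy $q_\pm\gtrsim(1+z^2)^{-7}$. The difference of their characteristic functions is supported on $T\leq|t|\leq T+1$. This difference and its first seven derivatives are $O(T^Ce^{-\alpha T-\Sigma^2T^2/2})$. By Parseval's identity, $n\int(q_+-q_-)^2/q_-\to0$. We conclude as in Lemma \ref{family}(ii).
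\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-v}]
Put
\[
T=T_n,\qquad\kappa=\Sigma^2T,\qquad\epsilon=n^{-1/2}e^{\Sigma^2T^2/2},\qquad D=|a|+\kappa|b|.
\]
The variable in \eqref{filter} is now $u=\Sigma^2(t^2-T^2)/2$. We have $1\lesssim D\lesssim T^3$ and $\epsilon\leq n^{-c}$. By \eqref{Tn},
\begin{equation}\label{bal}
\epsilon^2e^{2\alpha T^s}=\sqrt{\log n}\asymp T^{s/2}.
\end{equation}

\emph{The upper bound in \eqref{order}.} Fix bounded, piecewise continuous real functions $p_0,p_1$ with compact support in $[0,\infty)$ such that $\int p_0=\int up_1=1$ and $\int up_0=\int p_1=0$. Use the filter \eqref{filter} with $p=-ap_0+\kappa bp_1$ and $r=xbp_0$. The correction has size $O(TD)$ and is supported on $[T,T+C/T]$. By \eqref{bal},
\[
B(k)^2\lesssim TD^2e^{-2\alpha T^s}\asymp T^{1-s/2}D^2\epsilon^2.
\]
By Theorem \ref{thm-lin}, the error on $\Omega_n$ is at most $B(k)+\pi^{-1}|\Re\int k\xi|+o(\epsilon)$. The quantity $\pi^{-1}\Re\int k\xi$ is the centred average of $n$ independent copies of
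\[
V=\frac1\pi\Re\int k(t)\frac{e^{itZ_1}}{\phi(t)}dt.
\]
Since $|V|\lesssim\int|k|e^{\Sigma^2t^2/2}dt\lesssim De^{\Sigma^2T^2/2}$, the risk is $O(D^2\epsilon^2)$.

\emph{The upper bound in \eqref{const}.} Now $D\sim\kappa|b|$ and $B(k)=o(D\epsilon)$, so it remains to choose $p_1$ well and to bound $\ex V^2$. Put $g(u)=p_1(u)e^u$ and $G=\phi_g$. The constraints on $p_1$ say that $G(i)=0$ and $G'(i)=i$. For small $\eta>0$, they are met by
\[
G_\eta(z)=-2(1+\eta)^2\,\frac{z-i}{z+i}\cdot\frac z{z+i\eta}\cdot\frac1{1-i\eta z}.
\]
By partial fractions, $G_\eta$ is the Fourier transform of a real linear combination of $e^{-u}$, $e^{-\eta u}$ and $e^{-u/\eta}$ on $[0,\infty)$. It vanishes at $0$, and $|G_\eta|\leq2(1+\eta)^2$ on $\R$. Truncate that combination far out, and restore the two constraints by adding small multiples of two fixed functions. The change is arbitrarily small in $L^1$. For every $\delta>0$ we thus obtain an admissible $p_1$ with $\sup_\R|G|\leq2+\delta$ and $|G(0)|\leq\delta$.

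If $\sigma^2\leq\Sigma^2-1/T$, then $|V|\lesssim(T+D)e^{\Sigma^2T^2/2-T/2}$, which is negligible. So let $\sigma^2>\Sigma^2-1/T$, and put $Y=Z_1-\gamma$. We have
\[
1/\phi(t)=\exp\{\lambda+\sigma^2T^2/2-i\gamma t+u\sigma^2/\Sigma^2-\phi_\rho(t)\},
\]
and $\kappa\int_T^\infty|\phi_\rho|\to0$ uniformly over $\cA$. The substitution $y=\kappa(t-T)$ gives, uniformly in $Y$ and in the triplet,
\[
\pi V=\kappa b\,e^{\lambda+\sigma^2T^2/2}\{\Re W+o(1)\},\qquad W=e^{iTY}G(Y/\kappa).
\]
Now $2\ex(\Re W)^2=\ex|W|^2+\Re\ex W^2$, and $|\ex W^2|\leq(\int|g|)^2\sup_{t\geq2T}|\phi(t)|\to0$. With probability $e^{-\lambda}$ there is no jump, and then $Y/\kappa$ is centred normal with variance tending to zero. Hence
\[
\ex|W|^2\leq(1-e^{-\lambda})(2+\delta)^2+\delta^2+o(1).
\]
Since $e^{2\lambda}(1-e^{-\lambda})\leq e^\Lambda(e^\Lambda-1)$ and $\delta$ is arbitrary, the upper bound follows.

\emph{The lower bounds.} Fix $A\geq1$ and $K,\eta>0$, and let $j\in\{0,1\}$. We apply Lemma \ref{family} with
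\[
v=\kappa,\qquad P=K\epsilon u^j,\qquad h=P\,\Theta(2+u/\eta).
\]
Its first hypothesis holds because $\epsilon\leq n^{-c}$. The function $h$ differs from $P1_{[0,T]}$ only on an interval of length $O(1/T)$. Therefore
\begin{equation}\label{Hx}
\pi H(x)=K\epsilon\,(a+o(1))\ \text{ if }j=0,\qquad\pi H(x)=K\epsilon\,(-\kappa b+o(1))\ \text{ if }j=1.
\end{equation}
For $t\leq T$ put $y=\kappa(T-t)$. Then $y/2\leq|u|\leq y$ and $T^s-t^s\geq T^{s-1}(T-t)$. By \eqref{bal},
\[
\|h\|^2\leq CK^2T^{s/2-1}\int_\eta^\infty y^{2j}\exp(-2\alpha\Sigma^{-2}T^{s-2}y)dy,
\]
with $C$ independent of $K$ and $\eta$. If $s>2$, this tends to zero for all $K,\eta$. If $s=2$, it is below $\lambda_0^2/4$ when $\eta$ is large enough in terms of $K$. In both cases Lemma \ref{family} applies.

Put $w(u)=u^j\{1-\Theta(2+u/\eta)\}e^{-u}$. The function $\phi_{\rho_0}$ vanishes on the support of $h-P$, so
\[
D_\vartheta(t)=-Kn^{-1/2}e^{-\lambda_0}\,w(u)\exp\{|c_2|t^2+\vartheta(h-P)\}.
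\]
The expression in braces is $O(\epsilon(T^2+|u|))$, and its derivative in $u$ is $O(\epsilon)$. Using $du=\kappa(t/T)dt$ and dominated convergence, we get
\begin{equation}\label{Ilim}
I\to K^2\zeta_A^{-1}e^{-2\lambda_0}\int(w^2+w'^2)du.
\end{equation}

For \eqref{order}, take $A=K=1$, and let $j=0$ if $|a|\geq\kappa|b|$ and $j=1$ otherwise. Then $|H(x)|\asymp\epsilon D$ and $I=O(1)$, so Lemma \ref{family}(i) gives the result.

For \eqref{const}, take $j=1$. Lemma \ref{family}(i), \eqref{Hx} and \eqref{Ilim} give, after letting $K\to\infty$,
\[
\liminf\frac{R_n}{\epsilon^2\kappa^2b^2}\geq\frac{\zeta_Ae^{2\lambda_0}}{\pi^2\int(w^2+w'^2)du}.
\]
As $\eta\to0$, the integral tends to $\int_0^\infty\{u^2+(1-u)^2\}e^{-2u}du=1/2$. As $A\to\infty$, the numerator tends to $e^\Lambda(e^\Lambda-1)$. This proves \eqref{const}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ad}(ii)]
The solution of \eqref{Tn} for $\cA'$ is at most $(1-c)T_n$, so $R_n(\cA')=o(R_n(\cA))$ by \eqref{order}. Take the family used for the lower bound in \eqref{order}, but with an arbitrary fixed $K$ and a correspondingly large $\eta$. By \eqref{Hx} and \eqref{Ilim}, we have $I=O(1)$ and, for large $n$, $H(x)^2\geq cK^2R_n(\cA)$ with $c$ independent of $K$.

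The triplet with $\vartheta=0$ belongs to $\cA'$ for large $n$, so the risk of $\check\rho$ there is $o(H(x)^2)$. By Lemma \ref{family}(iii), its risk at $\vartheta=1$ is at least $(c-o(1))K^2R_n(\cA)$. Since $K$ is arbitrary, the result follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{br06} D.\ Belomestny and M.\ Rei\ss. Spectral calibration of exponential L\'evy models. \emph{Finance Stoch.}, 10:449--474, 2006.
\bibitem{br15} D.\ Belomestny and M.\ Rei\ss. Estimation and calibration of L\'evy models via Fourier methods. In \emph{L\'evy Matters IV}, Lecture Notes in Math.\ 2128, 1--76, Springer, 2015.
\bibitem{bl} L.D.\ Brown and M.G.\ Low. A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann.\ Statist.}, 24:2524--2535, 1996.
\bibitem{bc} C.\ Butucea and F.\ Comte. Adaptive estimation of linear functionals in the convolution model and applications. \emph{Bernoulli}, 15:69--98, 2009.
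\bibitem{bt} C.\ Butucea and A.B.\ Tsybakov. Sharp optimality in density deconvolution with dominating bias, I and II. \emph{Theory Probab.\ Appl.}, 52:24--39 and 237--249, 2008.
\bibitem{coca} A.J.\ Coca. Efficient nonparametric inference for discretely observed compound Poisson processes. \emph{Probab.\ Theory Related Fields}, 170:475--523, 2018.
\bibitem{donoho} D.L.\ Donoho. Statistical estimation and optimal recovery. \emph{Ann.\ Statist.}, 22:238--270, 1994.
\bibitem{feller} W.\ Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.\ II, 2nd edition. Wiley, New York, 1971.
\bibitem{gl} R.D.\ Gill and B.Y.\ Levit. Applications of the van Trees inequality: a Bayesian Cram\'er-Rao bound. \emph{Bernoulli}, 1:59--79, 1995.
\bibitem{gk} B.\ Green and S.\ Konyagin. On the Littlewood problem modulo a prime. \emph{Canad.\ J.\ Math.}, 61:141--164, 2009.
\bibitem{gug09} S.\ Gugushvili. Nonparametric estimation of the characteristic triplet of a discretely observed L\'evy process. \emph{J.\ Nonparametr.\ Stat.}, 21:321--343, 2009.
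\bibitem{gug} S.\ Gugushvili. Nonparametric inference for discretely sampled L\'evy processes. \emph{Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.}, 48:282--307, 2012. Theorem numbers refer to the arXiv version.
\bibitem{kappus} J.\ Kappus. Adaptive nonparametric estimation for L\'evy processes observed at low frequency. \emph{Stochastic Process.\ Appl.}, 124:730--758, 2014.
\bibitem{lacour} C.\ Lacour. Rates of convergence for nonparametric deconvolution. \emph{C.\ R.\ Math.\ Acad.\ Sci.\ Paris}, 342:877--882, 2006.
\bibitem{lepski} O.V.\ Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab.\ Appl.}, 35:454--466, 1990.
\bibitem{nr} M.H.\ Neumann and M.\ Rei\ss. Nonparametric estimation for L\'evy processes from low-frequency observations. \emph{Bernoulli}, 15:223--248, 2009.
\bibitem{sato} K.-I.\ Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, Cambridge, 1999.
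\bibitem{trabs} M.\ Trabs. Quantile estimation for L\'evy measures. \emph{Stochastic Process.\ Appl.}, 125:3484--3521, 2015.
\end{thebibliography}
\end{document}
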